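\documentclass{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[section]

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\kl}{kl}

\title{Exceptional vertices and fluctuations of\\ random matchings in linear hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a uniformly random matching of an $n$-vertex $d$-regular linear $k$-uniform hypergraph, where $k\ge3$. Kahn conjectured that each vertex is left uncovered with probability $(1+o_d(1))d^{-1/k}$, and Kahn and Kim conjectured that $|M|$ has variance $(1+o_d(1))n/(k^2d^{1/k})$. Lee disproved the first conjecture, and recently proved its averaged form when $n$ is polynomial in $d$.

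We prove that Kahn's formula holds for all but a $d^{-\Omega(1)}$ proportion of the vertices, with no assumption on $n$. This is best possible up to the exponent: we strengthen Lee's counterexample by showing that its extreme probabilities occur for every large $d$ in a hypergraph of order $d^{O(1)}$. We also prove that the value of Kahn and Kim is always a lower bound for the variance, and we disprove their variance formula for every $k\ge6$ by hypergraphs in which the variance has order $n^2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A $k$-uniform hypergraph, or $k$-graph, is \emph{linear} if any two of its edges share at most one vertex. Regular linear $k$-graphs of large degree contain matchings that cover almost all vertices, by a theorem of Pippenger (see~\cite{PS}). More precisely, Alon, Kim and Spencer~\cite{AKS} showed that an $n$-vertex $d$-regular linear $k$-graph has a matching that misses $O(nd^{-1/(k-1)})$ vertices, with an extra factor $\log^{3/2}d$ when $k=3$.

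This paper concerns typical matchings. Let $M$ be uniformly distributed over all matchings of $H$, and write $\calP_H(\overline v)$ for the probability that $M$ leaves the vertex $v$ uncovered. If these events were nearly independent and all had probability $x$, we would have $x+dx^k\approx1$. This suggests the first of the following two conjectures.

\begin{conjecture}[Kahn~\cite{Kahn}]\label{conj:kahn}
Every vertex $v$ of a $d$-regular linear $k$-graph $H$ satisfies $\calP_H(\overline v)=(1+o_d(1))d^{-1/k}$.
\end{conjecture}

\begin{conjecture}[Kahn and Kim~\cite{KK}]\label{conj:kk}
In every $n$-vertex $d$-regular linear $k$-graph, $\Var|M|=(1+o_d(1))\frac{n}{k^2d^{1/k}}$.
\end{conjecture}

Kahn and Kim~\cite{KK} proved both statements for $k=2$. For larger $k$, Lee showed that the first one fails.

\begin{theorem}[Lee~\cite{Lee}]\label{thm:lee}
Let $k\ge3$ and $\ve>0$. For infinitely many $d$, some $d$-regular linear $k$-graph $H$ has vertices $v_1,v_2$ with $\calP_H(\overline{v_1})>1-\frac{1+\ve}{d^{k-2}}$ and $\calP_H(\overline{v_2})<\frac{1+\ve}{d+1}$.
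\end{theorem}

He also showed that both values are asymptotically extremal. Theorem~\ref{thm:lee} leaves open how large a counterexample must be, how many of its vertices can be exceptional, and whether Conjecture~\ref{conj:kk} holds.

Lee's hypergraphs come from a limiting argument, and he conjectured that Kahn's formula is valid for almost regular hypergraphs with small codegrees once $d$ is at least a fixed power of $n$~\cite[Conjecture~5.2]{Lee}. He later refuted this with a non-linear example~\cite{Lee2}. Our first result shows that polynomial degree does not help even in the linear case, and it extends Theorem~\ref{thm:lee} to all large degrees.

\begin{theorem}\label{thm:poly}
For every $k\ge3$ there is $C$ such that the following holds for every sufficiently large $d$. There is a $d$-regular linear $k$-graph $H$ on at most $d^C$ vertices, with vertices $v_1,v_2$ such that
\begin{itemize}
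\item $\calP_H(\overline{v_1})\ge1-\frac{1+C/d}{d^{k-2}}$,
\item $\calP_H(\overline{v_2})\le\frac{1+C/d}{d+1}$.
\end{itemize}
\end{theorem}

In the positive direction, the average of $\calP_H(\overline v)$ over $v$ is $o_d(1)$, as recorded in~\cite{KK} with credit to Johansson. The best previous bound valid for all $n$ is $O(\log\log d/\log d)$, due to Gupta~\cite{Gupta}. Under the assumption $d\ge n^{\ve}$, Lee~\cite{Lee2} proved that the average is $(1+o(1))d^{-1/k}$. We remove this assumption, and we obtain Kahn's formula at almost every individual vertex.

We state the result with an activity $\lambda>0$. Let $Z_H(\lambda)=\sum_M\lambda^{|M|}$, the sum being over all matchings of $H$. The \emph{random matching at activity $\lambda$} equals $M$ with probability $\lambda^{|M|}/Z_H(\lambda)$, so the uniform case is $\lambda=1$. Let $U$ be its set of uncovered vertices, and put
\[
p=(\lambda d)^{-1/k},\qquad
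\theta=\begin{cases}d^{-1/12}\log d&\text{if }k=3,\\ d^{-1/(2k(k-1))}&\text{if }k\ge4.\end{cases}
\]
Unless stated otherwise, $d$ is large and implicit constants depend only on $k$ and $\lambda$.

\begin{theorem}\label{thm:most}
Fix $k\ge3$ and $\lambda>0$. Every $n$-vertex $d$-regular linear $k$-graph $H$ satisfies the following.
\begin{enumerate}
\item[$(a)$] $\log Z_H(\lambda)=\frac nk(\log(\lambda d)-k+1)+(1+O(\theta^2))pn$.
\item[$(b)$] For $0<\ve\le1$, all but $O(\theta^2\ve^{-2}n)$ vertices $v$ satisfy $|\calP(v\in U)-p|<\ve p$.
\item[$(c)$] Let $U^*$ contain each vertex independently with probability $p$. Then $U$ and $U^*$ can be coupled so that $\E|U\triangle U^*|=O(\theta pn)$. In particular, $\E|U|=(1+O(\theta))pn$.
\end{enumerate}
\end{theorem}

For $d\ge n^\ve$, part $(a)$ with $o(1)$ in place of $O(\theta^2)$ is the linear case of the main theorem of~\cite{Lee2}. By Theorems~\ref{thm:poly} and~\ref{thm:most}, for fixed $0<\ve<1$, the largest possible proportion of vertices at which Kahn's formula has relative error at least $\ve$ is $d^{-\Theta(1)}$.

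For the variance, Lee~\cite{Lee2} obtained the bound $o(p^2n^2)$ when $d\ge n^\ve$. We prove one half of Conjecture~\ref{conj:kk} for all $k$, and both halves of its analog at small activity.

\begin{theorem}\label{thm:var}
In the setting of Theorem~\ref{thm:most}, we have $\Var|M|\ge(1-O(\theta))pn/k^2$. If $\lambda\le\frac1{k-1}$, then $\Var|M|=(1+O(\theta))pn/k^2$.
\end{theorem}

For the uniform measure, the other half is false when $k\ge6$, by the largest possible order in $n$.

\begin{theorem}\label{thm:var-false}
Let $k\ge6$ and let $d\equiv1\pmod k$ be sufficiently large. There is $c_{k,d}>0$ such that, for infinitely many $n$, the uniformly random matching of some $n$-vertex $d$-regular linear $k$-graph satisfies $\Var|M|\ge c_{k,d}\,n^2$.
\end{theorem}

The upper bound in Conjecture~\ref{conj:kk} remains open for $k\in\{3,4,5\}$.

\paragraph{Organization.}
Section~\ref{sec:layers} contains the random construction behind Theorem~\ref{thm:poly}. In Section~\ref{sec:count} we bound $Z_H(\lambda)$ from below by a maximum principle, whose error per vertex does not depend on $n$. We deduce Theorem~\ref{thm:most} in Section~\ref{sec:most} and treat the variance in Section~\ref{sec:var}. Section~\ref{sec:end} lists some open problems.

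\section{Random matchings in layered hypergraphs}\label{sec:layers}

In Lee's construction, each level of a hypertree multiplies a small deviation from Kahn's value by about $k-1$, and multiplies the order by about $(k-1)d$. We keep this amplification, but replace all except six levels by dense random layers whose sizes grow by a constant factor. Short cycles in the last layer supply the initial deviation. In this section $\lambda=1$.

\subsection{The random construction}

Let $L=2\lceil4\log d\rceil$ and choose an integer $u\in[d/5,d/4]$ with $d-u$ even. Set
\[
u_0=0,\qquad u_1=\dots=u_6=1,\qquad u_7=\dots=u_L=u,\qquad c_i=d-u_i.
\]
Define $\nu_0=d^{2k+4}$ and $\nu_{i+1}=(k-1)\nu_ic_i/u_{i+1}$. These numbers increase, and $\nu_L\le\nu_0(kd)^6(5k)^L=d^{O(1)}$. Take disjoint sets $V_0,\dots,V_L$ with $|V_i|=\lfloor\nu_i\rfloor$. Each vertex of $V_i$ has $u_i$ \emph{upper slots}. It also has $c_i$ \emph{lower slots} if $i<L$, and $c_L/2$ lower slots if $i=L$.

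We fill the slots with small $k$-graphs called \emph{blocks}, whose vertices we call \emph{positions}. A block of level $i<L$ is a single edge. One of its positions goes to a lower slot of $V_i$, and the other $k-1$ go to upper slots of $V_{i+1}$. A block of level $L$ is the dual of the complete graph $K_{k+1}$, which is a $2$-regular linear $k$-graph with $k+1$ pairwise intersecting edges. All its positions go to lower slots of $V_L$. At each level we take as many blocks as fit, leaving $O(d)$ slots empty. The positions are placed by independent uniformly random injections, one for the upper slots and one for the lower slots of each $V_i$. Up to $O(d)$, the number of edges of level $i$ is $e_i=\nu_ic_i$ for $i<L$, and $e_L=\nu_Lc_L/k$.

A \emph{selection} is a set of edges with at most one from each block. It \emph{marks} the positions of its edges, and it is \emph{valid} if no vertex receives two marked positions. It has \emph{profile} $x=(x_0,\dots,x_L)$ if it contains $e_ix_i$ edges of level $i$ for each $i$. It then marks $\nu_iu_ix_{i-1}$ upper and $\nu_ic_ix_i$ lower slots of $V_i$, where terms containing $u_0$ are zero. Put
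\[
q_i=q_i(x)=1-u_ix_{i-1}-c_ix_i.
\]
Profiles of valid selections lie in the polytope $\Omega=\{x:x_i\ge0,\ q_i\ge0\text{ for all }i\}$, on which $x_i\le2/d$. On $\Omega$ define $\Phi(x)=\sum_{i=0}^L\bigl(e_i\psi_i(x_i)-\nu_iq_i\log q_i\bigr)$, where
\begin{align*}
\psi_i(t)&=-t\log t+(k-1)(1-t)\log(1-t)\qquad(i<L),\\
\psi_L(t)&=-t\log t-\frac{1-(k+1)t}{k+1}\log(1-(k+1)t)+\frac k2(1-2t)\log(1-2t).
\end{align*}
This is a Bethe entropy; see~\cite{Li,Vontobel} for similar first moment calculations. We have $\psi_i''(t)=-1/t+O(1)\le-d/3$ on $(0,2/d]$. Hence $\Phi$ has a unique maximizer $\hat x$, and
\begin{equation}\label{eq:concave}
\Phi(x)\le\Phi(\hat x)-\frac d6\sum_ie_i(x_i-\hat x_i)^2.
\end{equation}
The point $\hat x$ is interior to $\Omega$, because $-t\log t$ has infinite slope at $0$.

\begin{lemma}\label{lem:realize}
There is a $d$-regular linear $k$-graph $H$ of order $d^{O(1)}$, containing the sets $V_i$, in which the average of $\calP_H(\overline v)$ over $v\in V_i$ is $q_i(\hat x)+O(d^{-k})$ for each $i$.
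\end{lemma}

\begin{proof}
Call a selection \emph{atypical} if $|x_i-\hat x_i|>d^{-k-1}$ for some $i$. Let $Z$ count the valid selections and $Z'$ the atypical valid selections.

\begin{claim}\label{clm:atypical}
$\E Z'\le e^{-d^4/(13k)}\,\E Z$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:atypical}]
From $N$ blocks of level $i$, we can select $m$ edges in $\binom Nm$ ways if $i<L$, and in $\binom Nm(k+1)^m$ ways if $i=L$. Suppose that each vertex of $V_i$ has $s$ upper and $s'$ lower slots, and that $a$ upper and $a'$ lower slots of $V_i$ are marked. These slots belong to distinct vertices with probability
\[
\binom{|V_i|}{a}\binom{|V_i|-a}{a'}s^a(s')^{a'}\bigg/\binom{|V_i|s}{a}\binom{|V_i|s'}{a'}.
\]
Multiplying these expressions and using Stirling's formula, we find that the expected number of valid selections with a given profile $x\in\Omega$ is $\exp(\Phi(x)+O(d\log^2d))$. Indeed, there are $O(L)$ factorials, whose arguments are $d^{O(1)}$ and are changed by $O(d)$ through rounding. Rounding each $e_i\hat x_i$ down gives $\E Z\ge\exp(\Phi(\hat x)-O(d\log^2d))$. Since $e_i\ge\nu_0d/(2k)$, an atypical profile has $\Phi(x)\le\Phi(\hat x)-d^4/(12k)$ by~\eqref{eq:concave}. There are $\exp(O(\log^2d))$ profiles, so the claim follows.
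\end{proof}

Call a block \emph{bad} if two of its positions land on one vertex, or if it shares two vertices with another block. Let $b$ be the number of bad blocks.

\begin{claim}\label{clm:bad}
$\E[bZ]=O(d^2\log d)\,\E Z$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:bad}]
Fix a selection and condition on a valid placement of its marked positions. At least half of the slots of each kind remain free. Thus an unmarked position lands on a prescribed vertex of $V_i$ with probability $O(1/\nu_i)$, even given the locations of three other positions. Of any two positions on the same vertex, at least one is unmarked. Hence a given block repeats a vertex of $V_i$ with probability $O(1/\nu_i)$. Likewise, two given blocks share a vertex of $V_i$ and a different vertex of $V_j$ with probability $O(1/(\nu_i\nu_j))$, and this requires $|i-j|\le1$. At most $d\nu_i$ blocks meet $V_i$, so the conditional expectation of $b$ is $O(d^2L)$. Now sum over all selections.
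\end{proof}

Reweight the outcomes of the construction in proportion to $Z$. By the two claims and Markov's inequality for the reweighted measure, some outcome has $b\le d^3$ and $Z'\le3e^{-d^4/(13k)}Z$. Deleting its bad blocks gives a linear $k$-graph $G$ of maximum degree at most $d$, all of whose matchings are valid selections. The set $B$ of vertices of degree less than $d$ has size $O(d^3)$ and contains the vertices of all bad blocks. A valid selection consists of edges meeting $B$ and a matching of $G-B$, so $Z\le(d+1)^{|B|}Z_{G-B}(1)$.

To make $G$ regular, choose a prime $P\in[d,2d]$ and take disjoint copies of $G$ indexed by $[k]\times\mathbb Z_P$. For each $v\in B$ of degree $d-j$, add the edges $\{(v,i,y+iz):i\in[k]\}$ for $y\in\mathbb Z_P$ and $0\le z<j$. The resulting $k$-graph $H$ is linear and $d$-regular, and has order $d^{O(1)}$.

Identify $G$ with one of its copies, and condition on the edges of the random matching of $H$ that are not in $E(G)$. The remaining edges form a uniform matching of $G-S$ for some $S\subseteq B$. This matching is atypical with probability at most
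\[
\frac{Z'}{Z_{G-B}(1)}\le3e^{-d^4/(13k)}(d+1)^{|B|}\le e^{-d}.
\]
Otherwise it misses a proportion $q_i(\hat x)+O(d^{-k})$ of $V_i$. The added edges cover at most $|B|=O(d^{-k}|V_i|)$ further vertices of $V_i$, and the lemma follows.
\end{proof}

\subsection{The maximizing profile}

\begin{lemma}\label{lem:profile}
We have $q_0(\hat x)\ge1-(1+O(1/d))d^{-(k-2)}$ and $q_1(\hat x)\le(1+O(1/d))/d$.
\end{lemma}

\begin{proof}
Write $x=\hat x$, and let $\varphi(t)=t(1-t)^{k-1}$ and $\tilde\varphi(t)=t(1-2t)^k/(1-(k+1)t)$. Both functions have logarithmic derivative $1/t+O(1)>0$ on $(0,2/d]$. The equation $\nabla\Phi(x)=0$ reads
\begin{equation}\label{eq:stationary}
\varphi(x_i)=q_iq_{i+1}^{k-1}\quad(i<L),\qquad\tilde\varphi(x_L)=q_L^k.
\end{equation}
Let $x_*\in(0,1/d)$ and $q_*=1-dx_*$ solve $\varphi(x_*)=q_*^k$. Then $x_*=(1+o(1))/d$ and $q_*=(1+o(1))d^{-1/k}$. Taylor expansion gives
\begin{equation}\label{eq:seed}
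\sigma:=\log\frac{\tilde\varphi(x_*)}{\varphi(x_*)}=\binom k2x_*^2+O(x_*^3)\ge d^{-2}.
\end{equation}
In terms of the deviations $\zeta_i=\log(q_i/q_*)$ and $\xi_i=d(x_*-x_i)$, we have
\begin{align}
c_i\xi_i&=d(q_i-q_*)-u_i\xi_{i-1},\label{eq:xi}\\
(k-1)\zeta_{i+1}&=-\zeta_i-\log\bigl(\varphi(x_*)/\varphi(x_i)\bigr)\qquad(i<L),\label{eq:zeta}\\
\sigma&=k\zeta_L+\log\bigl(\tilde\varphi(x_*)/\tilde\varphi(x_L)\bigr).\label{eq:last}
\end{align}
The logarithm in~\eqref{eq:zeta} or~\eqref{eq:last} has the sign of the corresponding $\xi_i$, and its absolute value is at most $2|\xi_i|$ if $|\xi_i|\le1/10$. By~\eqref{eq:xi}, \eqref{eq:zeta} and induction, both $\zeta_i$ and $\xi_i$ have the sign of $(-1)^i\zeta_0$. As $L$ is even and $\sigma>0$, equation~\eqref{eq:last} forces $\zeta_0>0$, and hence $\zeta_6>0$.

\begin{claim}\label{clm:six}
$q_6>\sqrt{q_*}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:six}]
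Suppose not. Put $z=\frac12\log(1/q_*)$ and $t_i=(2/3)^{i-6}$. We show that $|\zeta_i|\le zt_i$ and $|\xi_i|\le t_i/10$ for $6\le i\le L$. For $i=6$, the first bound is our assumption, and the second follows from~\eqref{eq:xi} since $u_6=1$ and $|\xi_5|\le2$. Given the bounds for $i<L$, equation~\eqref{eq:zeta} yields $|\zeta_{i+1}|\le\frac12(z+\frac15)t_i\le zt_{i+1}$. Hence $|q_{i+1}-q_*|\le q_*e^z|\zeta_{i+1}|\le\sqrt{q_*}\,zt_{i+1}$, and~\eqref{eq:xi} yields
\[
|\xi_{i+1}|\le\frac43\sqrt{q_*}\,zt_{i+1}+\frac{t_i}{30}\le\frac{t_{i+1}}{10}.
\]
Now~\eqref{eq:last} gives $\sigma=O(zt_L)=O(d^{-3})$, contradicting~\eqref{eq:seed}.
\end{proof}

For $1\le i\le6$ let $h_i=q_i/(1-x_{i-1})$. By~\eqref{eq:stationary}, $x_i=q_ih_{i+1}^{k-1}$ for $i\le5$. Substituting this into the definition of $q_i$ recovers the hypertree recursion of~\cite{Lee}:
\[
q_0=\frac1{1+dh_1^{k-1}},\qquad h_i=\frac1{1+(d-1)h_{i+1}^{k-1}}\quad(1\le i\le5).
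\]
Claim~\ref{clm:six} implies $h_6^{k-1}\ge d^{-1/2}$. Using $k\ge3$, we obtain in turn $h_5\le2d^{-1/2}$, $h_4\ge1/5$, $h_3=O(1/d)$, $h_2=1-O(1/d)$ and $h_1=(1+O(1/d))/d$. Finally, $1-q_0\le dh_1^{k-1}$ and $q_1\le h_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Take $H$ from Lemma~\ref{lem:realize}. Let $v_1$ maximize $\calP_H(\overline v)$ over $V_0$, let $v_2$ minimize it over $V_1$, and apply Lemma~\ref{lem:profile}.
\end{proof}

\section{Counting matchings by a maximum principle}\label{sec:count}

Until the end of Section~\ref{sec:var-lower}, $H$ is an $n$-vertex $d$-regular linear $k$-graph and $\lambda>0$ is fixed. Put $\eta=\theta^2p$. This has order $d^{-1/(k-1)}$ for $k\ge4$ and order $d^{-1/2}\log^2d$ for $k=3$, so $p^{3/2}=O(\eta)$. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$. The hypergraph $G-S$ is obtained by deleting the vertices of $S$, also when $S$ is an edge.

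\begin{lemma}\label{lem:lower}
$\log Z_H(\lambda)\ge\frac nk(\log(\lambda d)-k+1)+pn-O(\eta n)$.
\end{lemma}

The lower bound in~\cite{Lee2} uses a random greedy process, and its error contains powers of $\log n$. We instead prove an inequality for all subhypergraphs of $H$ at once, by performing one averaged greedy step in a worst counterexample. The parameter $s$ below plays the role of the proportion of vertices not yet covered. As in the nibble of~\cite{AKS}, we discard single vertices so that all vertices disappear at the same rate.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Define the following functions of $s\in[p,1]$:
\begin{gather*}
D=ds^{k-1},\qquad r=\frac1{sD},\qquad\rho=\frac{1+D^{-1/2}}s,\qquad\ell=1+p+k\log\frac sp,\\
a=r\int_p^s\ell,\qquad b=\frac{5k^2}s\int_p^s\ell D^{-1/2},\qquad c=\ell D^{-3/2}.
\end{gather*}
Note that $D\ge1/(\lambda p)\ge1$ and $0\le a\le\ell/D$. For a subhypergraph $G\subseteq H$, not necessarily induced, let
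\[
F_G(s)=\log Z_G\Bigl(\lambda\frac{s-p}{1-p}\Bigr),\qquad
\Psi_G(s)=a\,e(G)-b\,v(G)-c\sum_{v\in V(G)}(d_G(v)-D)_+^2.
\]

\begin{claim}\label{clm:max}
$F_G(s)\ge\Psi_G(s)$ for all $G\subseteq H$ and $s\in[p,1]$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:max}]
Let $(G,s)$ minimize $F_G(s)-\Psi_G(s)$, and suppose that the minimum is negative. Then $s>p$ and $v(G)>0$. At this $s$, minimality gives $F_G'\le\Psi_G'$ and
\begin{equation}\label{eq:minimal}
\Psi_{J}-\Psi_G\le F_{J}-F_G\le0\qquad\text{for all }J\subseteq G.
\end{equation}
Put $t_v=(d_G(v)-D)_+$. If $t_v>\sqrt D$, then removing an edge at $v$ from $E(G)$ increases $\Psi$ by at least $c(2t_v-1)-a>c\sqrt D-a\ge0$, contrary to~\eqref{eq:minimal}. So all degrees of $G$ are at most $D+\sqrt D\le2D$.

Give each edge of $G$ the weight $\omega=r$, and each singleton $\{v\}$ the weight $\omega=\rho-rd_G(v)\ge0$. The sets containing any given vertex then have total weight $\rho$. Differentiating $Z_G$ gives $F_G'=\frac\lambda{1-p}\sum_{e\in E(G)}\exp(F_{G-e}-F_G)$, and for real $y$ we have
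\[
\frac{\lambda}{1-p}\exp(y)\ge r\exp(\ell-1+y)\ge r(\ell+y).
\]
Together with~\eqref{eq:minimal}, this shows that
\begin{equation}\label{eq:step}
F_G'-\Psi_G'\ge r\ell\,e(G)+\sum_S\omega(S)(\Psi_{G-S}-\Psi_G)-\Psi_G',
\end{equation}
where $S$ ranges over edges and singletons. Let $\kappa=\ell D^{-1/2}/s=cD/s$. We bound the contributions of the three terms of $\Psi$ to the right side, including $r\ell\,e(G)$ with the first.

The sets that meet a given edge have total weight at most $k\rho$, and $a'=r\ell-ka/s$. So the first term contributes at least
\[
(r\ell-k\rho a-a')e(G)=-\frac{kaD^{-1/2}}s\,e(G)\ge-2\kappa\,v(G).
\]
The second term contributes $(\rho b+b')v(G)\ge(b/s+b')v(G)=5k^2\kappa\,v(G)$.

For the third term, fix a vertex $v$. Deleting a set that contains $v$ removes the summand $t_v^2$, which only helps. By linearity, deleting a set $S\not\ni v$ lowers $d_G(v)$ by $m_S=|S\cap N_G(v)|\le k$, and so lowers $t_v^2$ by at least $(2t_v-k)m_S$. Moreover,
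\[
\sum_{S\not\ni v}\omega(S)m_S=(k-1)d_G(v)(\rho-r),\qquad\frac1s\le\rho-r\le\frac2s.
\]
Since $(ct_v^2)'=c't_v^2-2(k-1)ct_vD/s$, the vertex $v$ contributes at least
\[
\frac{2(k-1)c\,t_vd_G(v)}s-\frac{4k^2cD}s+(ct_v^2)'=\Bigl(c'+\frac{2(k-1)c}s\Bigr)t_v^2-4k^2\kappa\ge-4k^2\kappa.
\]
Here we used $c'\ge-\frac32(k-1)c/s$. Thus the right side of~\eqref{eq:step} is at least $(k^2-2)\kappa\,v(G)>0$, a contradiction.
\end{proof}

Apply the claim with $G=H$ and $s=1$. Every degree equals $D(1)=d$, so
\[
\frac{\log Z_H(\lambda)}n\ge\frac1k\int_p^1\ell-b(1)=\frac{\log(\lambda d)-k+1}k+p-\frac{p^2}k-b(1).
\]
It remains to observe that $b(1)=5k^2d^{-1/2}\int_p^1\ell(s)s^{-(k-1)/2}\,\mathrm ds$ is $O(d^{-1/2}\log^2d)$ for $k=3$ and $O(p^{3/2})$ for $k\ge4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:most}}\label{sec:most}

We first bound the number of matchings with a given uncovered set. The method is the random-order entropy argument of Radhakrishnan~\cite{Rad}, Linial and Luria~\cite{LL}, and Luria~\cite{Luria}. As in~\cite{Lee2}, it is essential to retain the loss of degree caused by the uncovered vertices. Let $\adj(S)$ be the number of pairs of vertices of $S$ that lie in a common edge of $H$.

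\begin{lemma}\label{lem:upper}
For every $S\subseteq V(H)$, the number of perfect matchings of $H-S$ is at most
\[
d^{(n-|S|)/k}\exp\Bigl(-\frac{k-1}kn+\frac{\adj(S)}d+O(\eta n)\Bigr).
\]
\end{lemma}

\begin{proof}
Suppose that $G=H-S$ has a perfect matching, and let $Q$ be a uniformly random one. Give the vertices independent uniform labels in $[0,1]$, and expose the edge of $Q$ at each vertex in decreasing order of the labels. Condition on $Q$ and on the label $t$ of $v$. With probability $t^{k-1}$ the vertex $v$ comes first in its edge of $Q$; otherwise that edge is already known. By linearity, any other edge at $v$ meets $k-1$ further edges of $Q$, and these are all unexposed with probability $t^{k(k-1)}$. By the chain rule and Jensen's inequality, the entropy of $Q$ is at most
\[
\sum_{v\notin S}\int_0^1t^{k-1}\log\bigl(1+d_G(v)t^{k(k-1)}\bigr)\,\mathrm dt=\frac1k\sum_{v\notin S}f(d_G(v)),\qquad f(j)=\int_0^1\log(1+js^{k-1})\,\mathrm ds.
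\]
As $k\ge3$, we have $f(d)=\log d-k+1+O(\eta)$ and $d\cdot f'(d)=1+O(\eta)$. By concavity, $f(j)\le\log d-k+j/d+O(\eta)$ for $0\le j\le d$. The entropy is therefore at most $\frac{n-|S|}k(\log d-k)+e(G)/d+O(\eta n)$. Inclusion--exclusion gives $e(G)\le nd/k-d|S|+\adj(S)$, which yields the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:most}]
Let $R=\log Z_H(\lambda)-\frac nk(\log(\lambda d)-k+1)-pn$, and let $\calD\ge0$ be the relative entropy of the law of $U$ with respect to the law of $U^*$. Lemma~\ref{lem:upper} gives
\[
\calP(U=S)\le p^{|S|}\exp\bigl(-pn-R+\adj(S)/d+O(\eta n)\bigr),
\]
whereas $\calP(U^*=S)\ge p^{|S|}\exp(-pn-O(p^2n))$. Hence
\begin{equation}\label{eq:entropy}
\calD+R\le\E\adj(U)/d+O(\eta n).
\end{equation}

Next we bound $\E\adj(U)$ in terms of $\calD$ itself. Order the vertices, and let $\pi_v$ be the conditional probability that $v\in U$ given the intersection of $U$ with the earlier vertices. By the chain rule, $\calD=\sum_v\E\kl(\pi_v)$, where $\kl(\pi)=\pi\log\frac\pi p+(1-\pi)\log\frac{1-\pi}{1-p}$. The variational formula for relative entropy implies
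\begin{equation}\label{eq:fenchel}
t\pi\le\kl(\pi)+p(e^t-1)\qquad\text{for all real }t.
\end{equation}
Taking $t=1$ gives $\E|U|\le\calD+2pn$. Let $m_v$ be the number of earlier neighbors of $v$ in $U$, divided by $d$. Then $m_v\le k-1$ and $\sum_vm_v\le(k-1)|U|$. Taking $t=4m_v$ in~\eqref{eq:fenchel}, we get
\[
\frac{\E\adj(U)}d=\sum_v\E[\pi_vm_v]\le\frac{\calD}4+O(p\,\E|U|)\le\frac{\calD}2+O(p^2n).
\]
So~\eqref{eq:entropy} becomes $\calD/2+R\le O(\eta n)$. Lemma~\ref{lem:lower} says that $R\ge-O(\eta n)$, and therefore both $|R|$ and $\calD$ are $O(\theta^2pn)$. This proves $(a)$.

For $0<t\le1$, applying~\eqref{eq:fenchel} to $\pm t$ gives
\begin{equation}\label{eq:deviation}
t|\pi-p|\le\kl(\pi)+pt^2.
\end{equation}
With $t=\ve/2$, this shows that $\kl(\pi)\ge\ve^2p/4$ whenever $|\pi-p|\ge\ve p$. By convexity $\sum_v\kl(\calP(v\in U))\le\calD$, and $(b)$ follows.

For $(c)$ we use Marton's sequential coupling~\cite{Marton}. Generate both sets vertex by vertex, comparing one new uniform variable with $\pi_v$ and with $p$ at each step. By~\eqref{eq:deviation} with $t=\theta$,
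\[
\E|U\triangle U^*|=\sum_v\E|\pi_v-p|\le\calD/\theta+\theta pn=O(\theta pn).\qedhere
\]
\end{proof}

\section{The variance of the size of a random matching}\label{sec:var}

\subsection{Proof of Theorem~\ref{thm:var}}\label{sec:var-lower}

Let $\calA=\calA(M)$ be the set of edges contained in $U$. For a function $\phi$ on matchings and $e\in\calA$, put $\nabla_e\phi(M)=\phi(M\cup\{e\})-\phi(M)$. Given real numbers $a_e=a_e(M)$ for all $M$ and $e\in\calA(M)$, define
\[
Y_a(M)=\sum_{e\in M}a_e(M\setminus\{e\})-\lambda\sum_{e\in\calA}a_e(M),\qquad S_v=\sum_{e\in\calA:\,v\in e}a_e.
\]
Unless indicated otherwise, $e$ and $f$ range over $\calA$ in the sums below, and pairs are ordered.

The next lemma is a Bochner-type identity in the sense of Boudou, Caputo, Dai Pra and Posta~\cite{BCDP}. G\"obel et al.~\cite{GJMPPS} used such an identity to reprove the least-eigenvalue criterion of Chen et al.~\cite{CCCYZ} for rapid mixing of the hard-core model. Our threshold $1/(k-1)$ corresponds to that criterion for the line graph of $H$.

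\begin{lemma}\label{lem:bochner}
For all $a$ and $\phi$,
\begin{align}
\E[Y_a\phi]&=\lambda\,\E\sum_ea_e\nabla_e\phi,\label{eq:parts}\\
\E Y_a^2&=\E\Bigl[\lambda(1-(k-1)\lambda)\sum_ea_e^2+\lambda^2\sum_{v\in U}S_v^2+\lambda^2\sum_{e\cap f=\emptyset}\nabla_fa_e\nabla_ea_f\Bigr].\label{eq:bochner}
\end{align}
\end{lemma}

\begin{proof}
Adding an edge multiplies the probability of a matching by $\lambda$. So for any function $g$,
\begin{equation}\label{eq:insert}
\E\sum_{e\in M}g(e,M\setminus\{e\})=\lambda\,\E\sum_{e\in\calA}g(e,M),
\end{equation}
which gives~\eqref{eq:parts}. Apply~\eqref{eq:parts} to $\phi=Y_a$, noting that
\[
\nabla_eY_a=a_e+\lambda\sum_{f:\,f\cap e\ne\emptyset}a_f+\sum_{f\in M}\nabla_ea_f(M\setminus\{f\})-\lambda\sum_{f:\,f\cap e=\emptyset}\nabla_ea_f.
\]
By~\eqref{eq:insert}, the third term contributes $\lambda^2\E\sum_{e\cap f=\emptyset}a_e(M\cup\{f\})\nabla_ea_f$. Together with the fourth term, this gives the last sum in~\eqref{eq:bochner}. The other two sums arise because $\sum_{e\cap f\ne\emptyset}a_ea_f=\sum_{v\in U}S_v^2-(k-1)\sum_ea_e^2$, by linearity.
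\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Let $\Delta=dp^{k-1}=1/(\lambda p)$, and let $d_U(v)$ be the degree of $v$ in $H[U]$.

\begin{claim}\label{clm:excess}
$\E\sum_{v\in U}(d_U(v)-\Delta)_+=O(\theta n)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:excess}]
Use the coupling of Theorem~\ref{thm:most}, and let $\calA^*=E(H[U^*])$. Given $v\in U^*$, its degree $d_{U^*}(v)$ is binomial with mean $\Delta$. So $W=\sum_{v\in U^*}|d_{U^*}(v)-\Delta|$ has mean at most $pn\sqrt\Delta=O(\theta n)$. As $|\calA^*\setminus\calA|\le\Delta|U^*\setminus U|+W$, we get $\E|\calA^*\setminus\calA|=O(\theta n)$. By~\eqref{eq:insert}, $\E|\calA|=\E|M|/\lambda\le n/(k\lambda)=\E|\calA^*|$, and hence also $\E|\calA\setminus\calA^*|=O(\theta n)$. The sum in the claim is at most $k|\calA\setminus\calA^*|+W$.
\end{proof}

Choose $a_e=\Delta/m_e$, where $m_e=\max\{\Delta,\max_{v\in e}d_U(v)\}$. Then $0\le S_v\le\Delta$ and $\sum_e(1-a_e)\le\sum_{v\in U}(d_U(v)-\Delta)_+$. By~\eqref{eq:parts}, we have $\E Y_a=0$ and
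\begin{equation}\label{eq:cov}
\E[Y_a|M|]=\lambda\,\E\sum_ea_e\ge\E|M|-O(\theta n)=(1-O(\theta))\frac nk.
\end{equation}
Adding to $M$ an edge $f$ disjoint from $e$ lowers $m_e$ by at most $k$, so $0\le\nabla_fa_e\le2k\Delta/m_e^2$. Moreover, $\nabla_fa_e=0$ unless some edge of $\calA$ meets both $e$ and $f$. Every vertex $v$ satisfies $\sum_{e\ni v}\Delta/m_e^2\le1$. Summing over the connecting edge and its two vertices in $e$ and $f$, we see that the last sum in~\eqref{eq:bochner} is at most $4k^4|\calA|$. Consequently,
\[
\E Y_a^2\le\lambda^2\Delta^2\,\E|U|+O(\E|\calA|)=(1+O(\theta))\frac np.
\]
The lower bound now follows from~\eqref{eq:cov} and the Cauchy--Schwarz inequality.

Suppose next that $\lambda\le1/(k-1)$. By~\eqref{eq:parts}, the linear map $\phi\mapsto Y_{\nabla\phi}$ is self-adjoint and its kernel consists of the constants. So there is $a=\nabla\phi$ with $Y_a=|M|-\E|M|$. For this choice $\nabla_fa_e=\nabla_ea_f$, and~\eqref{eq:bochner} gives $\lambda^2\E\sum_{v\in U}S_v^2\le\Var|M|$. By~\eqref{eq:parts} and the Cauchy--Schwarz inequality,
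\[
\Var|M|=\frac\lambda k\,\E\sum_{v\in U}S_v\le\frac1k\sqrt{\E|U|\cdot\Var|M|}.
\]
Thus $\Var|M|\le\E|U|/k^2=(1+O(\theta))pn/k^2$.
\end{proof}

\subsection{Two phases of independent sets}

For Theorem~\ref{thm:var-false}, we embed a graph whose independent sets fall into two phases, and we arrange that the phases lead to matchings of different sizes. The graph is a variant of the one used by Dyer, Frieze and Jerrum~\cite{DFJ} to prove slow mixing, and we follow their first moment argument.

Let $G$ be a bipartite graph with ordered parts $V^+,V^-$ of size $N$. For an integer $|t|\le N$, let $G_t$ be obtained by deleting the first $|t|$ vertices of $V^+$ if $t\ge0$, and of $V^-$ if $t<0$. The \emph{hard-core model} chooses an independent set $I$ with probability proportional to the product of the activities of its vertices. Put $X=|I\cap V^+|-|I\cap V^-|$.

\begin{lemma}\label{lem:phases}
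There is an absolute constant $c>0$ such that, for all large $N$, some simple graph $G$ as above has maximum degree at most $6$ and the following properties.
\begin{enumerate}
\item[$(i)$] $V(G)$ can be partitioned into paths, each with at most $1/c$ vertices and with an end of degree at most $5$ in $G$.
\item[$(ii)$] For every $t$, the hard-core model on $G_t$ with any activities in $[1-c,1]$ satisfies $\calP(|X|\le cN)\le0.1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of six independent uniformly random perfect matchings between $V^+$ and $V^-$. Put $\tau=|t|/N$, and write $\mathsf H$ for the binary entropy function with natural logarithms. Choose each vertex of the intact side of $\Gamma_t$ with probability $0.45$, and then a uniformly random set of non-neighbors on the other side. The entropy of this choice shows that the logarithm of the number of independent sets of $\Gamma_t$ is always at least
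\[
\bigl(\mathsf H(0.45)+(1-\tau)\,0.55^6\log2\bigr)N\ge(0.707-0.02\tau)N.
\]
The expected number of independent sets with $\alpha N$ vertices on the truncated side and $\beta N$ on the intact side is at most $(1-\tau)^{\alpha N}e^{Nf(\alpha,\beta)+o(N)}$, where $\alpha+\beta\le1$ and
\[
f(\alpha,\beta)=\mathsf H(\alpha)+\mathsf H(\beta)+6\log\frac{(1-\alpha)^{1-\alpha}(1-\beta)^{1-\beta}}{(1-\alpha-\beta)^{1-\alpha-\beta}}\le\mathsf H(\alpha)+\mathsf H(\beta).
\]
The function $f(x,x)$ has derivative $2\log\frac{(1-2x)^6}{x(1-x)^5}$, so it is concave on $[0,1/2]$. At $x=2/11$ its value is less than $0.7039$ and its derivative lies in $(-0.008,0)$. Hence $f(x,x)<0.7055$ throughout. By continuity, there is $\delta>0$ such that $|\alpha-\beta|\le\delta$ implies $f(\alpha,\beta)\le0.706$, and even $f(\alpha,\beta)\le0.3$ if $\alpha\le0.02$. In both cases the expected number above is at most $e^{(0.706-0.02\tau)N+o(N)}$. By Markov's inequality and a union bound, with high probability at most an $e^{-N/2000}$ proportion of the independent sets of each $\Gamma_t$ have $|X|\le\delta N$.

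In expectation, $\Gamma$ has $O(1)$ repeated edges and the union of its first two matchings has $O(\log N)$ cycles. Fix an outcome with the property above in which both numbers are $o(N)$. Let $\ve<\delta/2$ be a small constant. By deleting at most $\ve N$ edges, we remove all repeated edges and cut these cycles into paths on at most $4/\ve$ vertices. The resulting graph $G$ satisfies $(i)$ if $c\le\ve/4$.

Fix one end of each deleted edge. Removing these vertices from an independent set of $G_t$ gives an independent set of $\Gamma_t$. This map is at most $2^{\ve N}$-to-one and changes $X$ by at most $\ve N$. The probability in $(ii)$ is thus at most $2^{\ve N}(1-c)^{-2N}e^{-N/2000}$, which tends to $0$ if $\ve$ and $c$ are small enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:var-false}}

Let $k\ge6$ and $d\equiv1\pmod k$. In this subsection $o(1)$ refers to $d\to\infty$. We need attachments that barely affect probabilities but have a prescribed effect on the expected size. Gadgets that separate these two effects were introduced for spin systems by Galanis, \v Stefankovi\v c and Vigoda~\cite{GSV}. We build ours from Lee's hypergraphs.

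Following~\cite{Lee}, call a linear $k$-graph $F$ \emph{$d$-extendable} if one vertex $z$, its \emph{head}, has degree $d-1$ and all others have degree $d$. Let $h(F)$ and $r(F)$ be the value and the logarithmic derivative of $Z_{F-z}(\lambda)/Z_F(\lambda)$ at $\lambda=1$. A \emph{branch} at a vertex $v$ consists of $k-1$ new disjoint $d$-extendable $k$-graphs $F^1,\dots,F^{k-1}$ and an edge formed by $v$ and their heads. Its \emph{weight} $w$ and \emph{slope} $w'$ are
\[
w=\prod_jh(F^j),\qquad w'=w\Bigl(1+\sum_jr(F^j)\Bigr).
\]
These are the value and the derivative at $1$ of $w(\lambda)=\lambda\prod_jZ_{F^j-z_j}(\lambda)/Z_{F^j}(\lambda)$, where $z_j$ is the head of $F^j$. A vertex with $d-1$ branches is the head of a $d$-extendable $k$-graph $F$, and splitting matchings according to the edge at the head gives
\begin{equation}\label{eq:branch}
h(F)=\Bigl(1+\sum w\Bigr)^{-1},\qquad r(F)=-h(F)\sum w'.
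\end{equation}

\begin{lemma}\label{lem:branches}
Fix $\ve,R>0$ and let $d$ be large. There is a branch, called the \emph{filler}, whose weight and slope are $O(d^{-2})$. For each $\kappa\in[-R,R]$, there is a family of $O(R/\ve)$ branches with total weight $o(1)$ and total slope within $\ve$ of $\kappa$.
\end{lemma}

\begin{proof}
By~\cite[Observation~2.4 and Lemma~2.7]{Lee}, there are $d$-extendable $k$-graphs $F_0,F_1,\dots$ with the following properties. Each $F_{i+1}$ consists of a head with $d-1$ branches made of copies of $F_i$. As $i\to\infty$, the value $h(F_{2i})$ tends to a limit $1-o(1)$, and $h(F_{2i+1})$ tends to a limit $(1+o(1))/d$.

By~\eqref{eq:branch}, $r(F_{i+1})=-(1-h(F_{i+1}))(1+(k-1)r(F_i))$. So $|r(F_{i+2})|\le o(1)(1+|r(F_i)|)$ for all large even $i$. Going far enough along the sequence, we find $A$ with $h(A)=1-o(1)$ and $r(A)=o(1)$, and $B$ with $h(B)\le2/d$ and $|r(B)|\le2$. The filler is the branch made of copies of $B$.

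Put $T_0=A$. Let $T_{m+1}$ consist of a head with $j$ branches made of copies of $T_m$ and $d-1-j$ fillers, where $j$ is least such that $h(T_{m+1})\le1/10$. Weights are at most $1$, so by induction $j\le11^k$ and $h(T_{m+1})\ge1/11$. By~\eqref{eq:branch}, uniformly in $m$,
\[
r(T_{m+1})=-\gamma_m\bigl(1+(k-1)r(T_m)\bigr)+o(1)\qquad\text{with }0.8\le\gamma_m\le1.
\]
Hence $-1.1\le r(T_1)\le-0.7$, and $-2k\le r(T_{m+1})/r(T_m)\le-2$ for all $m\ge1$.

The branch made of $T_m$ and $k-2$ copies of $B$ has weight $o(1)$ and slope $h(T_m)h(B)^{k-2}(r(T_m)+O(1))$. Consider these slopes from some large constant value of $m$ onwards. They start at $o(1)$, alternate in sign, and tend to infinity in absolute value, growing by a factor of at most $5k$ at each step. So both signs occur among the slopes with absolute value in $[\ve/(5k)^2,\ve]$. A suitable number of copies of one such branch is the required family.
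\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var-false}]
Take $c$ and $G$ from Lemma~\ref{lem:phases}, and put $\ve=c/(8k)$ and $R=2/c$. For $x\in V(G)$, let $e_x$ consist of the edges of $G$ at $x$ together with $k-d_G(x)$ new private elements. The sets $e_x$ are the edges of a linear $k$-graph $K$, whose matchings correspond to the independent sets of $G$.

We choose integers $\kappa_v\in[-R,R]$ for $v\in V(K)$ such that
\begin{equation}\label{eq:kappa}
1-\sum_{v\in e_x}\kappa_v=\pm1\qquad\text{for }x\in V^\pm.
\end{equation}
For each path $x_1\dots x_m$ in Lemma~\ref{lem:phases}$(i)$, with $d_G(x_m)\le5$, let $v_i=x_ix_{i+1}$ for $i<m$ and let $v_m$ be a private element of $e_{x_m}$. Set $\kappa_v=0$ for all other $v$. Then~\eqref{eq:kappa} determines $\kappa_{v_1},\dots,\kappa_{v_m}$ in turn, and $|\kappa_{v_i}|\le2i\le R$.

To define $H_t$, keep all vertices of $K$ and the edges $e_x$ with $x\in V(G_t)$. Attach to each $v\in V(K)$ the family of Lemma~\ref{lem:branches} for $\kappa_v$, and then fillers until $v$ has degree $d$. This is a $d$-regular linear $k$-graph, and its order $n$ satisfies $N\le n=O_{k,d}(N)$.

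Let $y_v(\lambda)=1+\sum w(\lambda)$, summed over the branches at $v$. Then $y_v(1)=1+o(1)$, and $y_v'(1)/y_v(1)$ is within $2\ve$ of $\kappa_v$. For a matching $M$ of $H_t$, put $I=\{x:e_x\in M\}$. The sum of $\lambda^{|M|}$ over the matchings with a given $I$ equals
\[
W(\lambda)\prod_{x\in I}\frac{\lambda}{\prod_{v\in e_x}y_v(\lambda)},
\]
where $W$ does not depend on $I$. So for uniform $M$, the law $\calP_t$ of $I$ is a hard-core model on $G_t$ with activities in $[1-c,1]$. Taking the logarithmic derivative at $\lambda=1$ and using~\eqref{eq:kappa}, we get
\begin{equation}\label{eq:size}
\Bigl|\E\bigl[|M|\bigm|I\bigr]-\frac{W'(1)}{W(1)}-X\Bigr|\le4k\ve N=\frac{cN}2.
\end{equation}

\begin{claim}\label{clm:balance}
For some $t$, both $\calP_t(X>cN)$ and $\calP_t(X<-cN)$ are at least $0.1$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:balance}]
For each $t$, the two probabilities sum to at least $0.9$. Assume that $\calP_0(X>cN)\ge0.45$; the other case is symmetric, with negative $t$. For $t\ge0$, the law $\calP_{t+1}$ arises from $\calP_t$ by conditioning on the absence of one vertex, an event of probability at least $1/2$, and multiplying at most six activities by $1-o(1)$. So no probability grows by a factor of more than $3$. Let $t\ge0$ be least with $\calP_t(X<-cN)\ge0.1$, which exists since $X\le0$ on $G_N$. If $t=0$ we are done. Otherwise $\calP_t(X<-cN)<0.3$, and so $\calP_t(X>cN)\ge0.6$.
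\end{proof}

By~\eqref{eq:size}, the values of $\E[|M|\mid I]$ on these two events differ by at least $cN$. Hence $\Var|M|\ge c^2N^2/100$ in $H_t$. The choice of $d$ does not depend on $N$, so letting $N\to\infty$ proves the theorem.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have shown that the largest possible proportion of exceptional vertices is $d^{-\Theta(1)}$, but we have not determined the exponent. Nor do we know the least order of a counterexample to Conjecture~\ref{conj:kahn}. In particular, our results do not decide whether Kahn's formula holds at every vertex of every Steiner triple system or Latin square.

Theorem~\ref{thm:var-false} needs $k\ge6$ because it uses a graph of maximum degree at most $k$ whose uniform independent set has two phases. For maximum degree at most $5$, Weitz~\cite{Weitz} proved decay of correlations, so a counterexample for smaller $k$ would need a different mechanism. We expect that there is none.

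\begin{conjecture}
For $k\in\{3,4,5\}$, the uniformly random matching of every $n$-vertex $d$-regular linear $k$-graph satisfies $\Var|M|\le(1+o_d(1))\frac{n}{k^2d^{1/k}}$.
\end{conjecture}

By Theorems~\ref{thm:var} and~\ref{thm:var-false}, this is all that remains open in Conjecture~\ref{conj:kk}.

\begin{thebibliography}{99}
\bibitem{AKS} N. Alon, J. H. Kim and J. Spencer, Nearly perfect matchings in regular simple hypergraphs, \emph{Israel J. Math.} 100 (1997).
\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, Spectral gap estimates for interacting particle systems via a Bochner-type identity, \emph{J. Funct. Anal.} 232 (2006).
\bibitem{CCCYZ} X. Chen, Z. Chen, Z. Chen, Y. Yin and X. Zhang, Rapid mixing on random regular graphs beyond uniqueness, arXiv:2504.03406.
\bibitem{DFJ} M. Dyer, A. Frieze and M. Jerrum, On counting independent sets in sparse graphs, \emph{SIAM J. Comput.} 31 (2002).
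\bibitem{GSV} A. Galanis, D. \v Stefankovi\v c and E. Vigoda, The complexity of approximating averages on bounded-degree graphs, arXiv:2004.09238.
\bibitem{GJMPPS} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller, A simple proof of rapid mixing on random regular graphs beyond uniqueness, arXiv:2606.27545.
\bibitem{Gupta} A. Gupta, A rate for the average vacancy of uniformly random matchings in linear hypergraphs, arXiv:2609.26133.
\bibitem{Kahn} J. Kahn, Asymptotics of hypergraph matching, covering and coloring problems, in \emph{Proceedings of the International Congress of Mathematicians (Z\"urich, 1994)}, Birkh\"auser, 1995.
\bibitem{KK} J. Kahn and J. H. Kim, Random matchings in regular graphs, \emph{Combinatorica} 18 (1998).
\bibitem{Lee} H. Lee, Random matchings in linear hypergraphs, arXiv:2406.06421.
\bibitem{Lee2} H. Lee, Matching statistics in regular hypergraphs and applications, arXiv:2611.17197.
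\bibitem{Li} Z. Li, Matchings on random regular hypergraphs, arXiv:2108.11003.
\bibitem{LL} N. Linial and Z. Luria, An upper bound on the number of Steiner triple systems, \emph{Random Structures Algorithms} 43 (2013).
\bibitem{Luria} Z. Luria, New bounds on the number of $n$-queens configurations, arXiv:1705.05225.
\bibitem{Marton} K. Marton, A simple proof of the blowing-up lemma, \emph{IEEE Trans. Inform. Theory} 32 (1986).
\bibitem{PS} N. Pippenger and J. Spencer, Asymptotic behavior of the chromatic index for hypergraphs, \emph{J. Combin. Theory Ser. A} 51 (1989).
\bibitem{Rad} J. Radhakrishnan, An entropy proof of Bregman's theorem, \emph{J. Combin. Theory Ser. A} 77 (1997).
\bibitem{Vontobel} P. O. Vontobel, Counting in graph covers: a combinatorial characterization of the Bethe entropy function, \emph{IEEE Trans. Inform. Theory} 59 (2013).
\bibitem{Weitz} D. Weitz, Counting independent sets up to the tree threshold, in \emph{Proceedings of the 38th ACM Symposium on Theory of Computing}, 2006.
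\end{thebibliography}

\end{document}
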